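# The p-Laplace signature for large boundary data: many phases, strong convergence, and a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\operatorname{div}(\sigma(x,|\nabla u|)\nabla u)=0$ with boundary data $\lambda f$, as $\lambda\to\infty$. The body consists of finitely many materials with different growth exponents, which may reach the boundary and meet along edges and at cross points. We prove that the rescaled potentials, currents and Dirichlet-to-Neumann data converge in norm, and we identify the limits through two cascades of weighted $p$-Laplace problems. We also characterise the materials that have such a signature: the rescaled potentials converge strongly in every sample if and only if the energy density is regularly varying in measure.

## 1. Introduction

### 1.1 Previous results

Corbo Esposito, Faella, Piscitelli, Prakash and Tamburrino [1] consider a Lipschitz inclusion $A\Subset\Omega$ with connected complement $B=\Omega\setminus\overline A$. The energy density $Q(x,t)=\int_0^t\sigma(x,s)s\,ds$ is $C^1$ and strictly convex in $t$. It has growth $p$ in $B$ and growth $q\ne p$ in $A$. Their asymptotic hypotheses, as $t\to\infty$, are
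$$\text{(A4)}\quad Q(x,t)/t^p\to\beta(x)\ \text{ a.e. in }B,\qquad \text{(A4}'\text{)}\quad Q(x,t)/t^q\to\alpha(x)\ \text{ a.e. in }A .$$
Let $u^\lambda$ be the solution with data $\lambda f$, and let $v^\lambda=u^\lambda/\lambda$. Under (A4), Theorems 5.3, 5.6 and 5.8 of [1] give the following.

* If $q<p$, then $v^\lambda$ converges weakly in $W^{1,p}(B)$ to the solution $v_B$ of the weighted $p$-Laplace problem with $A$ insulating.
* If moreover (A4′) holds, then $v^\lambda$ converges weakly in $W^{1,q}(A)$ to the weighted $q$-harmonic extension $v_A$ of $v_B$. This is conditional on strong convergence of the traces on $\partial A$, which is left open there.
* If $q>p$, then $v^\lambda$ converges weakly in $W^{1,p}(\Omega)$ to the solution $w$ with $A$ perfectly conducting, and $\|\nabla v^\lambda\|_{L^q(A)}=O(\lambda^{-(q-p)/q})$.

An example in [1, §6] shows that without (A4) the normalised energies need not converge.

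The related papers [2, 3, 4] keep this two-phase geometry. Small data are treated in [2], and a monotonicity principle in [3]. Piscitelli, Mottola and Tamburrino [4] prove convergence of the averaged Dirichlet-to-Neumann form for strongly monotone laws, and apply it to imaging. In dimension one, Brander and Siltakoski [5] find the large-data behaviour of the Dirichlet-to-Neumann map for a variable exponent.

### 1.2 Setting

**Materials.** A *density of exponent* $p\in(1,\infty)$ on a bounded set $U$ is a function $Q:U\times[0,\infty)\to[0,\infty)$, measurable in $x$ and convex in $t$, such that
$$Q(x,0)=0,\qquad C^{-1}t^p-C\le Q(x,t)\le C(t^p+1).\tag{H}$$
These are the standing assumptions of [1], without differentiability or strict convexity. We write $\partial Q(x,\xi)$ for the subdifferential of $\xi\mapsto Q(x,|\xi|)$.

We call $Q$ *regularly varying in measure* on $U$ if there are a continuous function $\rho(\lambda)\asymp\lambda^p$ on $[1,\infty)$ and a function $\beta$ such that
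$$Q^\lambda(\cdot,t):=\frac{Q(\cdot,\lambda t)}{\rho(\lambda)}\longrightarrow\beta\,t^p\quad\text{in measure on }U,\text{ for every }t>0.\tag{RV}$$
By (H), $\beta$ lies between two positive constants. Condition (A4) implies (RV) with $\rho(\lambda)=\lambda^p$. The converse fails (Example 1).

**Geometry.** Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain. The *cells* $D_1,\dots,D_M\subset\Omega$ are disjoint Lipschitz domains whose closures cover $\overline\Omega$. The potential is prescribed on a compact set $\Gamma\subset\partial\Omega$ with $\mathcal H^{n-1}(\Gamma)>0$. The rest of $\partial\Omega$ is insulated.

A nonempty compact set $F$ has *codimension* $c=c(F)\in[1,n]$ if $\mathcal H^{n-c}(F\cap B_t(y))\asymp t^{n-c}$ for $y\in F$ and $0<t\le1$. Put $d_F=\operatorname{dist}(\cdot,F)$. The configuration is *regular* if there is a finite family of such sets, called *faces*, with two properties.

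* **(G1)** Each set $\partial D_i\cap\partial D_j$ ($i\ne j$) and each set $\Gamma\cap\partial D_i$ is, up to an $\mathcal H^{n-1}$-null set, a possibly empty union of faces of codimension one.
* **(G2)** If two faces $F,F'$ meet, then $F\cap F'$ is a union of faces and $d_{F\cap F'}\le C(d_F+d_{F'})$.

The geometry of [1] is regular: its faces are $\partial\Omega$ and the boundaries of the components of $A$. Every partition into Lipschitz polyhedra, with $\Gamma$ a finite union of $(n-1)$-simplices, is also regular. There the faces are the simplices of dimension less than $n$ in a compatible triangulation, and the inequality in (G2) is Hoffman's error bound [6].

**The problem.** Let $Q$ have exponent $r_i$ on $D_i$, with $r_1\ge\dots\ge r_M$. Let $p_1>\dots>p_N$ be the distinct exponents. The *phase* $\Omega_k$ is the union of the cells of exponent $p_k$. Put
$$X=\{u\in W^{1,1}(\Omega):u|_{D_i}\in W^{1,r_i}(D_i)\ \forall i\},\quad X_0=\{u\in X:u|_\Gamma=0\},\quad L=\bigoplus_kL^{p_k}(\Omega_k;\mathbb R^n),$$
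with the natural norms. A field $K$ in the dual space $L'$ is *solenoidal* if $\int K\cdot\nabla\varphi=0$ for all $\varphi\in X_0$.

Fix $f\in X$, nonconstant on $\Gamma$. Let $u^\lambda$ be any minimiser of $\int_\Omega Q(x,|\nabla u|)$ on $\lambda f+X_0$. Let $J^\lambda$ be any associated *current*, that is, a solenoidal field with $J^\lambda\in\partial Q(x,\nabla u^\lambda)$ a.e. Both exist, by the direct method and the optimality condition for continuous convex integral functionals [7]. For smooth laws, $J^\lambda=\sigma(x,|\nabla u^\lambda|)\nabla u^\lambda$. The Dirichlet-to-Neumann datum $\Lambda(\lambda f)\in(X/X_0)'$ is the functional $\varphi\mapsto\int J^\lambda\cdot\nabla\varphi$.

### 1.3 New results

Let $\rho_k,\beta_k$ be the data of (RV) on $\Omega_k$. On a phase where (RV) is not assumed, put $\rho_k(\lambda)=\lambda^{p_k}$ and $\beta_k=1$. Define
$$\mathcal M_0=f+X_0,\qquad \mathcal M_k=\operatorname*{argmin}_{u\in\mathcal M_{k-1}}\int_{\Omega_k}\beta_k|\nabla u|^{p_k}\quad(1\le k\le N).$$
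Let $\kappa$ be the least $k$ such that no $u\in f+X_0$ has $\nabla u=0$ on $\Omega_1\cup\dots\cup\Omega_k$. Put $\tau=\rho_\kappa(\lambda)/\lambda\asymp\lambda^{p_\kappa-1}$.

**Theorem 1.** *In a regular configuration, $\mathcal M_N$ consists of a single function $v$, and the following hold as $\lambda\to\infty$.*

**(a) Potentials.** *Suppose (RV) holds on each of $\Omega_\kappa,\dots,\Omega_m$, where $m\ge\kappa$. Then $\nabla u^\lambda/\lambda\to\nabla v$ strongly in $L^{p_k}(\Omega_k)$ for every $k\le m$. If $m=N$, then $u^\lambda/\lambda\to v$ strongly in $X$.*

**(b) Currents.** *Suppose (RV) holds on each of $\Omega_1,\dots,\Omega_\kappa$. Then $J^\lambda/\tau\to J$ strongly in $L'$, and $\Lambda(\lambda f)/\tau$ converges in norm to a nonzero limit. Here*
$$J=p_\kappa\beta_\kappa|\nabla v|^{p_\kappa-2}\nabla v\ \text{ on }\Omega_\kappa,\qquad J=0\ \text{ on }\Omega_k\text{ for }k>\kappa .$$
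*Among solenoidal fields with these values, $J$ is uniquely selected by minimising $\int_{\Omega_k}\beta_k^{1-p_k'}|J|^{p_k'}$ successively for $k=\kappa-1,\dots,1$.*

**(c) The field in the perfect conductors.** *Under the hypothesis of (b), let $k<\kappa$. Choose $\lambda_k$ with $\rho_k(\lambda_k)/\lambda_k=\tau$, so that $\lambda_k\asymp\lambda^{(p_\kappa-1)/(p_k-1)}$. Then*
$$\nabla u^\lambda/\lambda_k\to(p_k\beta_k)^{1-p_k'}|J|^{p_k'-2}J\quad\text{strongly in }L^{p_k}(\Omega_k).$$

**Corollary 2.** *In the setting of [1], assume (A4). Then $v^\lambda$ converges strongly in $W^{1,p}(B)$, so the trace condition left open in [1] always holds. Also, $\lambda^{1-p}\Lambda(\lambda f)$ converges in the norm of $W^{1-1/p,p}(\partial\Omega)'$. If (A4′) holds too, then:*

* *for $q<p$, $v^\lambda\to v_A$ strongly in $W^{1,q}(A)$;*
* *for $q>p$, $\lambda^{(q-p)/(q-1)}\nabla v^\lambda\to\nabla z$ strongly in $L^q(A)$, where $z$ solves the Neumann problem*
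$$\int_Aq\alpha|\nabla z|^{q-2}\nabla z\cdot\nabla\varphi=-\int_Bp\beta|\nabla w|^{p-2}\nabla w\cdot\nabla\varphi\qquad\forall\varphi\in C_c^\infty(\Omega).$$

Thus the decay exponent $(q-p)/q$ of [1] improves to $(q-p)/(q-1)$. The new exponent is exact unless the normal current of $w$ vanishes identically on $\partial A$.

The next theorem shows that (RV) is the exact condition on a material. A *two-electrode experiment* is a Lipschitz domain $D$ with $\Gamma=\Gamma_0\cup\Gamma_1$, where $\Gamma_0,\Gamma_1\subset\partial D$ are disjoint compact sets of positive area and $f=j$ on $\Gamma_j$.

**Theorem 3.** *Let $Q$ be a density of exponent $p$ on a bounded domain $U\subset\mathbb R^n$, $n\ge2$. The following are equivalent.*

1. *$Q$ satisfies (RV) on $U$.*
2. *For every Lipschitz domain $D\subset U$, every $\Gamma$, every $f$ and every choice of minimisers, $u^\lambda/\lambda$ converges strongly in $W^{1,p}(D)$.*
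3. *In every two-electrode experiment with $D\Subset U$, $u^\lambda/\lambda$ converges strongly in $W^{1,p}(D)$ for some choice of minimisers.*

Statement 3 assumes nothing about the energies or about the equation solved by the limit. It concerns all samples cut from the material; we do not claim necessity from a single fixed domain.

For two phases, strong convergence is a short convexity argument. The main new steps are an extension theorem across junctions (Section 3), the dual cascade (Section 4), and the necessity proof (Section 5).

## 2. Hierarchical minimisation

By (H) and convexity,
$$|\eta|\le C(1+|\xi|^{p-1})\quad\text{for }\eta\in\partial Q(x,\xi).\tag{2.1}$$
The conjugate $Q^*(x,s)=\sup_{t\ge0}(st-Q(x,t))$ is a density of exponent $p'$.

For densities satisfying (H) uniformly, write $\Phi_j\to\Phi$ if $\Phi_j(\cdot,t)\to\Phi(\cdot,t)$ in measure for every $t$. By a diagonal argument and (2.1), every subsequence then has a further subsequence along which $\Phi_j(x,\cdot)\to\Phi(x,\cdot)$ locally uniformly for a.e. $x$. It follows that $\Phi_j^*\to\Phi^*$, because for fixed $s$ the suprema are attained in a fixed bounded interval.

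The next lemma is a form of the classical principle that strict convexity upgrades weak convergence [8].

**Lemma 4.** *Let $\Phi_j\to\Phi$. For $g\in L^p(U;\mathbb R^n)$ put $I_j(g)=\int\Phi_j(x,|g|)$ and $I(g)=\int\Phi(x,|g|)$.*

*(a) If $g_j\to g$, then $I_j(g_j)\to I(g)$. If $g_j\rightharpoonup g$, then $\liminf I_j(g_j)\ge I(g)$.*

*Suppose also that $\Phi=\beta t^p$.*

*(b) If $g_j\to g$ and $\eta_j\in\partial\Phi_j(x,g_j)$ are measurable, then $\eta_j\to p\beta|g|^{p-2}g$ in $L^{p'}$.*

*(c) If $g_j\rightharpoonup g$ and $\limsup I_j(g_j)\le I(g)$, then $g_j\to g$.*

*Proof.* It suffices to argue along subsequences, so we assume the a.e. locally uniform convergence described above.

The first part of (a) follows from Vitali's theorem. So does (b), by (2.1), since limits of subgradients are subgradients of the limit. For the second part of (a), choose a measurable $\eta\in\partial\Phi(x,g)$. Then
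$$I_j(g_j)\ge\int\big(\eta\cdot g_j-\Phi_j^*(x,|\eta|)\big)\to\int\big(\eta\cdot g-\Phi^*(x,|\eta|)\big)=I(g).$$

For (c), choose measurable $\eta_j\in\partial\Phi_j(x,g)$ and set
$$R_j(x,\xi)=\Phi_j(x,|\xi|)-\Phi_j(x,|g|)-\eta_j\cdot(\xi-g)\ge0 .$$
By (a), (b) and the hypothesis, $R_j(x,g_j)\to0$ in $L^1$, and hence a.e. along a subsequence. For a.e. $x$, the convex functions $R_j(x,\cdot)$ vanish at $g(x)$. On each sphere $|\xi-g(x)|=\delta$ they converge uniformly to a positive continuous function. So for large $j$ they are bounded below by a positive constant outside that sphere. Hence $g_j\to g$ a.e. Young's inequality gives $|g_j|^p\le C(R_j(x,g_j)+|g|^p+1)$, and Vitali's theorem completes the proof. ∎

For $g\in L$, write $g_k$ for its restriction to $\Omega_k$ and $g_{\le k}=(g_1,\dots,g_k)$. We use similar notation for sets of fields and for other ranges of indices. The next lemma is a multilevel version of Tikhonov selection [9] that tolerates arbitrarily slow convergence of the integrands. It does not use the ordering of the exponents.

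**Lemma 5.** *Let $Y\subset L$ be a subspace such that $Y_{\le k}$ is closed for every $k\le N$, and let $h\in L$. Successive minimisation of $I_k(g_k)=\int_{\Omega_k}\beta_k|g_k|^{p_k}$ for $k=1,\dots,N$ selects a unique $g\in h+Y$.*

*Let $h^\lambda\to h$ in $L$, and let $g^\lambda$ minimise $\sum_k\omega_k(\lambda)I_k^\lambda$ on $h^\lambda+Y$. Here $I_k^\lambda=\int_{\Omega_k}\Phi_k^\lambda(x,|\cdot|)$, the densities satisfy (H) uniformly, $\omega_k>0$, and $\omega_{k+1}/\omega_k\to0$. If, for some $k$, we have $g^\lambda_{<k}\to g_{<k}$ and $\Phi_k^\lambda\to\beta_kt^{p_k}$, then $g_k^\lambda\to g_k$.*

*Proof.* Once $g_{<k}$ has been selected, the admissible values of the $k$-th component form the nonempty closed affine set
$$S_k=\{\xi:(g_{<k},\xi)\in(h+Y)_{\le k}\}.$$
On it, $I_k$ has a unique minimiser $g_k$. This proves the first assertion.

For the second, put $y^\lambda=g^\lambda-g-(h^\lambda-h)\in Y$. Then $y^\lambda_{<k}\to0$. By the open mapping theorem for $Y\to Y_{<k}$, there are $z^\lambda\in Y$ with $z^\lambda_{<k}=y^\lambda_{<k}$ and $z^\lambda\to0$. (For $k=1$ take $z^\lambda=0$.)

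The field $\tilde g^\lambda=g+(h^\lambda-h)+z^\lambda$ lies in $h^\lambda+Y$, tends to $g$, and agrees exactly with $g^\lambda$ on the first $k-1$ phases. Those phases therefore cancel when we compare energies, and
$$I_k^\lambda(g_k^\lambda)\le I_k^\lambda(\tilde g_k^\lambda)+\sum_{j>k}\frac{\omega_j}{\omega_k}I_j^\lambda(\tilde g_j^\lambda)\longrightarrow I_k(g_k).$$
So $g_k^\lambda$ is bounded. Any weak limit point $\xi$ lies in $S_k$, because $(h+Y)_{\le k}$ is weakly closed. Lemma 4(a) gives $I_k(\xi)\le I_k(g_k)$, so $\xi=g_k$. Lemma 4(c) then gives strong convergence. ∎

## 3. Extension across junctions

We now verify the closedness hypothesis of Lemma 5 for $Y=\nabla X_0$. A union of cells need not be a Sobolev extension domain, as a checkerboard shows. The conditions that $X$ imposes along edges and at vertices also depend on the exponents.

For a face $F$, let $F_t=\{d_F<t\}$. We say that $g$ *vanishes on* $F$ if $\operatorname{avg}_{F_t}|g|\to0$ as $t\to0$, where $\operatorname{avg}$ denotes the mean value. This linear condition makes sense even when $g$ has no trace on $F$. In this section, all Sobolev functions on $\mathbb R^n$ are supported in one fixed large ball.

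We need a Hardy inequality of a well-known type, and we include its proof.

**Lemma 6.** *Let $F$ be a face of codimension $c$, and let $g\in W^{1,s}(\mathbb R^n)$ with $1<s<\infty$.*

*(a) Suppose that $s<c$, or that $s>c$ and $g$ vanishes on $F$. Then $\|g/d_F\|_{L^r}\le C\|g\|_{W^{1,s}}$ for $1\le r<s$.*

*(b) If $g$ vanishes on $F$, then it vanishes on every face $G\subset F$ with $c(G)\le s$.*

*(c) If $c=1$, then $g$ vanishes on $F$ if and only if its Lebesgue values are zero $\mathcal H^{n-1}$-a.e. on $F$.*

*Proof.* Let $\mu=\mathcal H^{n-c}|_F$. For $h\ge0$ and $t\le1$, Fubini's theorem gives
$$C^{-1}t^{-c}\int_{F_{t/2}}h\le\int_F\operatorname{avg}_{B_t(y)}h\;d\mu(y)\le Ct^{-c}\int_{F_t}h.\tag{3.1}$$
In particular, $|F_t|\asymp t^c$. Put $a_t(y)=\operatorname{avg}_{B_t(y)}|g|$ and $E(t)=\|\nabla g\|_{L^s(F_t)}$. The Poincaré inequality on balls and (3.1) give
$$\|a_t-a_{t/2}\|_{L^s(\mu)}\le Ct^{1-c/s}E(t),\qquad \|g\|_{L^s(F_{t/2})}\le Ct^{c/s}\|a_t\|_{L^s(\mu)}+CtE(t).$$

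Let $t$ be dyadic. If $s<c$, summing the first estimate over the scales between $t$ and $1$ gives $\|a_t\|_{L^s(\mu)}\le Ct^{1-c/s}\|g\|_{W^{1,s}}$.

If $s>c$, then $a_t$ converges in $L^s(\mu)$ as $t\to0$. By (3.1), the limit is zero exactly when $g$ vanishes on $F$. This proves (c), since $\mathcal H^{n-1}$-a.e. point is a Lebesgue point of $g$. When the limit is zero, summing over the scales below $t$ gives $\|a_t\|_{L^s(\mu)}\le Ct^{1-c/s}E(t)$.

Hence $\|g\|_{L^s(F_t)}\le Ct\|g\|_{W^{1,s}}$ in both cases of (a). In the second case we also get $\|g\|_{L^s(F_t)}=o(t)$. By Hölder's inequality,
$$\int_{F_t\setminus F_{t/2}}|g/d_F|^r\le Ct^{c(1-r/s)}\|g\|_{W^{1,s}}^r .$$
Summing over dyadic $t$ proves (a).

For (b), the inclusion $G_t\subset F_t$ gives $c(G)\ge c$, and it proves the claim when $c(G)=c$. Otherwise $c<c(G)\le s$, and
$$\operatorname{avg}_{G_t}|g|\le Ct^{-c(G)/s}\|g\|_{L^s(F_t)}=o(t^{1-c(G)/s})\to0.\qquad∎$$

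**Proposition 7.** *Let the configuration be regular, and suppose $r_m>r_{m+1}$. For every $u\in X_0$ there is $w\in X_0$ with $w=u$ on $D_1\cup\dots\cup D_m$ and*
$$\|w\|_X\le C\mathcal N,\qquad\text{where }\ \mathcal N=\sum_{i\le m}\|u\|_{W^{1,r_i}(D_i)} .$$

*Proof.* **The pattern of coincidences.** Extend $u|_{D_i}$ to $u_i\in W^{1,r_i}(\mathbb R^n)$ by a bounded extension operator. Put $u_0=0$ and $r_0=r_1$. For $0\le i,j\le M$ and a face $F$, write
$$i\sim_Fj\quad\text{if }c(F)\le\min(r_i,r_j)\text{ and }u_i-u_j\text{ vanishes on }F .$$
This relation is symmetric and transitive. By Lemma 6(b),
$$i\sim_Fj,\quad G\subset F,\quad c(G)\le\min(r_i,r_j)\quad\Longrightarrow\quad i\sim_Gj.\tag{3.2}$$

Choose $\varepsilon>0$ so that $r_{m+1}+\varepsilon<r_m$ and no face has its codimension in any interval $(r_i,r_i+\varepsilon]$. Put $s_i=r_i$ for $i\le m$, and $s_i=r_i+\varepsilon/i$ for $i>m$. We construct functions $w_i$ by induction on $i$, such that
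$$\|w_i\|_{W^{1,s_i}(\mathbb R^n)}\le C\mathcal N,\qquad w_i-w_j\text{ vanishes on }F\text{ whenever }j<i\text{ and }i\sim_Fj.\tag{3.3}$$
There are only finitely many possible patterns, so the constants will not depend on $u$.

For $i\le m$, take $w_i=u_i$. Now let $i>m$, and let $P$ be the set of pairs $a=(j,F)$ with $j<i$ and $i\sim_Fj$. If $P$ is empty, take $w_i=0$. Otherwise write $w_a=w_j$ and $d_a=d_F$, and put
$$H_{ab}=\frac{|w_a-w_b|}{d_a+d_b}\qquad(a,b\in P).$$

**Claim: $\|H_{ab}\|_{L^{s_i}}\le C\mathcal N$.** Let $a=(j,F)$, $b=(l,F')$ and $s=r_i+\varepsilon/(i-1)$. Then $s_i<s\le\min(s_j,s_l)$, so $g=w_j-w_l$ satisfies $\|g\|_{W^{1,s}}\le C\mathcal N$.

If $F\cap F'=\emptyset$, the denominator is bounded below and we are done. Otherwise, by (G2), it suffices to bound $g/d_G$ in $L^{s_i}$ for each face $G\subset F\cap F'$. There are two cases.

* If $c(G)>r_i$, then $c(G)>s$ by the choice of $\varepsilon$.
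* If $c(G)\le r_i$, then $c(G)<s$, and $j\sim_Gi\sim_Gl$ by (3.2). So $g$ vanishes on $G$, by the induction hypothesis.

In either case Lemma 6(a) proves the claim.

**Interpolation.** We use Shepard's inverse distance weights [10]. For $\delta>0$ put
$$\phi_a=\frac{(d_a+\delta)^{-1}}{\sum_b(d_b+\delta)^{-1}},\qquad w_i^\delta=\sum_a\phi_aw_a .$$
The weights are Lipschitz and sum to one. For $a\ne b$ they satisfy $\phi_a/(d_b+\delta)\le1/(d_a+d_b)$. Differentiation gives
$$\nabla w_i^\delta=\sum_a\phi_a\nabla w_a+\sum_{a,b}\phi_a\phi_b\,(w_a-w_b)\frac{\nabla d_b}{d_b+\delta}.$$
Consequently
$$|\nabla w_i^\delta|\le\sum_a|\nabla w_a|+\sum_{a,b}H_{ab},\qquad|w_i^\delta-w_b|\le(d_b+\delta)\sum_aH_{ab}.$$
As $\delta\to0$, $w_i^\delta$ converges a.e. and is dominated by $\sum_a|w_a|$. Let $w_i$ be its limit. The first inequality and the claim give the norm bound in (3.3). For $b=(j,F)\in P$, the second inequality gives
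$$\operatorname{avg}_{F_t}|w_i-w_j|\le Ct^{1-c(F)/s_i}\mathcal N\to0,$$
because $c(F)\le r_i<s_i$. This completes the induction.

**Gluing.** A function that is Sobolev on each cell lies in $W^{1,1}(\Omega)$ exactly when its traces agree $\mathcal H^{n-1}$-a.e. on the sets $\partial D_i\cap\partial D_j$. These traces are the Lebesgue values of any Sobolev extensions.

By Lemma 6(c), we therefore have $i\sim_Fj$ for the codimension-one faces that make up $\partial D_i\cap\partial D_j$. Likewise $i\sim_F0$ for those that make up $\Gamma\cap\partial D_i$. By (3.3), (G1) and Lemma 6(c), the function $w$ equal to $w_i$ on $D_i$ lies in $X_0$. It has the required properties. ∎

**Corollary 8.** *Let $Y=\nabla X_0$, so that $Y^\perp$ is the space of solenoidal fields. In a regular configuration, $Y_{\le k}$ and $(Y^\perp)_{\ge k}$ are closed for every $k$.*

*Proof.* The space $Y$ is closed by the Poincaré inequality on $X_0$. Let $k<N$, and let $D_1,\dots,D_m$ be the cells of the first $k$ phases. By Proposition 7, the restrictions of elements of $X_0$ form a closed subspace of $\bigoplus_{i\le m}W^{1,r_i}(D_i)$. On this direct sum the gradient has closed range and finite-dimensional kernel, so it maps closed subspaces to closed subspaces. Hence $Y_{\le k}$ is closed.

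Equivalently, $Y+L_{>k}$ is closed. A sum of two closed subspaces of a Banach space is closed if and only if the sum of their annihilators is closed [11, Theorem 2.16]. So $Y^\perp+L'_{\le k}$ is closed, which means that $(Y^\perp)_{>k}$ is closed. Finally, $Y^\perp$ itself is closed. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**Part (a).** The field $\nabla u^\lambda/\lambda$ minimises $\sum_k\rho_k(\lambda)\int_{\Omega_k}Q^\lambda(x,|\cdot|)$ on $\nabla f+Y$, and $\rho_{k+1}/\rho_k\to0$. By Corollary 8, Lemma 5 applies. In particular, $\mathcal M_N=\{v\}$.

By the definition of $\kappa$, $\nabla v$ vanishes on $\Omega_k$ for $k<\kappa$, and does not vanish identically on $\Omega_\kappa$. Comparing $u^\lambda$ with $\lambda v$ gives
$$\int_{\Omega_k}|\nabla u^\lambda|^{p_k}\le C\lambda^{p_\kappa}\qquad(1\le k\le N,\ \lambda\ge1).\tag{4.1}$$
Hence $\nabla u^\lambda/\lambda\to0=\nabla v$ in $L^{p_k}(\Omega_k)$ for $k<\kappa$. Now apply Lemma 5 successively for $k=\kappa,\dots,m$. If $m=N$, the Poincaré inequality gives convergence in $X$.

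**Part (b).** On $\Omega_\kappa$ we have $J^\lambda/\tau\in\partial Q^\lambda(x,\nabla u^\lambda/\lambda)$. Convergence there follows from (a) and Lemma 4(b). For $k>\kappa$, (2.1) and (4.1) give
$$\|J^\lambda\|_{L^{p_k'}(\Omega_k)}\le C\lambda^{p_\kappa-p_\kappa/p_k}=o(\tau).$$
Thus $J^\lambda_{\ge\kappa}/\tau\to J_{\ge\kappa}$.

It remains to treat the phases $k<\kappa$. Since $(Y^\perp)_{\ge\kappa}$ is closed, the open mapping theorem gives a convergent family $h^\lambda\to h$ in $Y^\perp$ with $h^\lambda_{\ge\kappa}=J^\lambda_{\ge\kappa}/\tau$. Put
$$Z=\{K\in L'_{<\kappa}:(K,0)\in Y^\perp\}.$$
Then $J^\lambda_{<\kappa}/\tau\in h^\lambda_{<\kappa}+Z$. The projection of $Z$ onto the phases $k,\dots,\kappa-1$ is $\{K:(K,0)\in(Y^\perp)_{\ge k}\}$, which is closed.

For $K\in Z$ we have $\int K\cdot\nabla u^\lambda=\lambda\int K\cdot\nabla v=0$. Also $\nabla u^\lambda\in\partial Q^*(x,J^\lambda)$. Therefore $J^\lambda_{<\kappa}$ minimises $\sum_{k<\kappa}\int_{\Omega_k}Q^*(x,|\cdot|)$ on $J^\lambda_{<\kappa}+Z$.

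For large $\lambda$, the numbers $\lambda_k$ exist by continuity of $\rho_k$. Since $\rho_k(\lambda_k)=\tau\lambda_k$, on $\Omega_k$ we have
$$Q^*(x,\tau s)=\tau\lambda_k\,(Q^{\lambda_k})^*(x,s),\qquad (Q^{\lambda_k})^*\to\frac{(p_k\beta_k)^{1-p_k'}}{p_k'}\,s^{p_k'} .$$
Moreover $\lambda_{k-1}/\lambda_k\to0$. So Lemma 5 applies to $Z$, with weights $\tau\lambda_k$ and with the phases in the order $\kappa-1,\dots,1$. It gives $J^\lambda/\tau\to J$, with $J$ as described.

Norm convergence of $\Lambda(\lambda f)/\tau$ follows. The limit is nonzero because
$$\int J\cdot\nabla f=\int J\cdot\nabla v=p_\kappa\int_{\Omega_\kappa}\beta_\kappa|\nabla v|^{p_\kappa}>0 .$$

**Part (c).** On $\Omega_k$ we have $\nabla u^\lambda/\lambda_k\in\partial(Q^{\lambda_k})^*(x,J^\lambda/\tau)$. Apply (b) and Lemma 4(b). ∎

**Proof of Corollary 2.** Constant data are trivial. Extend boundary data and boundary test functions, by a bounded operator, to elements of $W^{1,p}(\Omega)$ that vanish on $A$.

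If $q<p$, then $\Omega_1=B$ and $\kappa=1$. Every function in $W^{1,p}(B)$ extends to an element of $X$, so $v=v_B$ on $B$ and $v=v_A$ on $A$. If $q>p$, then $\Omega_1=A$, $\kappa=2$ and $v=w$.

The statements about $v^\lambda$ now follow from (a) and the Poincaré inequality. Lemma 4(b) gives convergence of $\lambda^{1-p}J^\lambda$ in $L^{p'}(B)$, and hence of the Dirichlet-to-Neumann data.

For the last assertion, apply (c) with $\lambda_1=\lambda^{(p-1)/(q-1)}$. The limit is a strong limit of gradients, so it equals $\nabla z$ for some $z\in W^{1,q}(A)$. Then $J=q\alpha|\nabla z|^{q-2}\nabla z$ on $A$, and the Neumann problem says that $J$ is solenoidal. ∎

## 5. Proof of Theorem 3

The implication 1⇒2 is Lemma 5 with $N=1$, and 2⇒3 is trivial.

Assume 3, and put $\rho(\lambda)=\operatorname{avg}_UQ(\cdot,\lambda)$ for large $\lambda$. Take any sequence $\lambda\to\infty$. By (H), (2.1) and a diagonal argument, along a subsequence
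$$Q^\lambda(\cdot,t)\overset{*}{\rightharpoonup}\Phi(\cdot,t)\quad\text{in }L^\infty(U)\text{ for every }t .$$
Here $\Phi$ is a density with $\Phi(x,t)\asymp t^p$ and $\operatorname{avg}_U\Phi(\cdot,1)=1$. We show that $\Phi=\beta t^p$, that the convergence holds in $L^1$, and that $\beta$ does not depend on the subsequence. Together these facts give (RV).

If $g^\lambda\to g$ strongly in $L^p(D)$, then $\int_DQ^\lambda(x,|g^\lambda|)\to\int_D\Phi(x,|g|)$. Indeed, this holds for a fixed simple function, and the functionals are equi-Lipschitz on bounded subsets of $L^p$.

Let $v=\lim u^\lambda/\lambda$ in some experiment. This limit does not depend on our subsequence. For $t>0$, the function $u^{\lambda t}/\lambda$ minimises the $Q^\lambda$-energy with data $tf$, and it tends strongly to $tv$. Hence
$$tv\ \text{ minimises }\int_D\Phi(x,|\nabla u|)\text{ on }tf+X_0,\quad\text{for every }t>0.\tag{5.1}$$

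### Step 1. Spherical shells: $\Phi$ is a power

Let $x_0$ be a Lebesgue point of $\Phi(\cdot,t)$ for all rational $t$, and put $\Phi_0=\Phi(x_0,\cdot)$. Let $S=\{1<|y|<2\}$. Consider the experiment on $x_0+rS$ with potential $0$ on the inner sphere and $1$ on the outer sphere, and put $V_r(y)=v(x_0+ry)$.

By (5.1) and scaling, $tV_r$ minimises $\int_S\Phi(x_0+ry,|\nabla\cdot|)$ with boundary values $0$ and $t$, for every $t>0$. In particular, $V_r$ is bounded in $W^{1,p}(S)$. Let $V$ be a weak limit point as $r\to0$. By Lemma 4(a), $tV$ minimises $\int_S\Phi_0(|\nabla\cdot|)$ for every $t>0$. Averaging over rotations preserves this property, so we may take $V$ radial.

Let $\psi$ be the radial derivative of $V$. Then $t\psi$ minimises $\int_1^2\Phi_0(|\cdot|)s^{n-1}ds$ among functions with integral $t$. So there is a multiplier $\ell_t$ with
$$\ell_t\,s^{1-n}\in\partial\Phi_0(t\psi(s))\quad\text{for a.e. }s\in(1,2).$$
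Since $\Phi_0(t)\asymp t^p$, each subgradient has the sign of its argument. Thus $\psi$ has constant sign, and $\psi>0$ a.e.

Let $\gamma$ and $\gamma_-$ be the right and left derivatives of $\Phi_0$. For all $s,\tilde s$ in a set $R$ of full measure, and all rational $t>0$,
$$s^{n-1}\gamma_-(t\psi(s))\le\ell_t\le\tilde s^{\,n-1}\gamma(t\psi(\tilde s)).$$
Let rational numbers decrease to an arbitrary $t>0$, and then exchange $s$ and $\tilde s$. We find that $s^{n-1}\gamma(t\psi(s))$ is independent of $s\in R$, for every $t>0$. As $n\ge2$, $\psi$ is injective on $R$.

We finish as in Karamata's characterisation theorem [12]. The numbers $a>0$ for which $\gamma(at)/\gamma(t)$ is independent of $t$ form a multiplicative group. This group contains the uncountably many ratios $\psi(s)/\psi(\tilde s)$, so it is dense. On it, $a\mapsto\gamma(a)/\gamma(1)$ is a monotone homomorphism, and hence a power. By monotonicity, $\gamma$ is a multiple of that power everywhere, and the growth bounds fix the exponent. Thus $\Phi(x,t)=\beta(x)t^p$ for a.e. $x$.

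### Step 2. Cubes: the densities converge strongly

A linear analogue of this step goes back to Marcellini [13]. Let $\gamma^\lambda(x,\cdot)$ be the right derivative of $Q^\lambda(x,\cdot)$. Bounding it between difference quotients gives $\gamma^\lambda(\cdot,t)\overset*\rightharpoonup p\beta t^{p-1}$ for every $t>0$.

Fix $t>0$, and put $a^\lambda=\gamma^\lambda(\cdot,t)$ and $a=p\beta t^{p-1}$. Let $h$ be any weak\* limit of $|a^\lambda-a|$ along a further subsequence. We show that $h(x_0)=0$ at each common Lebesgue point $x_0$ of $h$ and $\beta$.

Let $K_r$ be the cube of side $r$ centred at $x_0$. Fix a coordinate vector $e_i$. Put the electrodes on the two sides of $K_r$ normal to $e_i$, with the potential increasing along $e_i$. By (5.1), the limit $v$ minimises $\int\beta|\nabla v|^p$. Rescaling to the unit cube and applying Lemma 5 with $N=1$ gives
$$\operatorname{avg}_{K_r}|r\nabla v-e_i|^p\to0\quad\text{as }r\to0.\tag{5.2}$$

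For fixed $r$, the fields $g^\lambda=\nabla u^{\lambda tr}/\lambda$ converge strongly to $tr\nabla v$. They have divergence-free currents $\eta^\lambda\in\partial Q^\lambda(x,g^\lambda)$. For $0<\delta<t/2$ we have, pointwise,
$$|\eta^\lambda-a^\lambda e_i|^{p'}\le C\big(\gamma^\lambda(x,t+\delta)-\gamma^\lambda(x,t-\delta)+\delta\big)+C_\delta|g^\lambda-te_i|^p .$$
Indeed, where $|g^\lambda-te_i|<\delta$, the vector $\eta^\lambda$ has the direction of $g^\lambda$, and its length lies between the bounded quantities $\gamma^\lambda(x,t\pm\delta)$. Elsewhere the estimate follows from (2.1).

Average over $K_r$ and let $\lambda\to\infty$. Then let $r\to0$, using (5.2), and finally let $\delta\to0$. This gives
$$\lim_{r\to0}\limsup_{\lambda}\operatorname{avg}_{K_r}|\eta^\lambda-a^\lambda e_i|^{p'}=0.\tag{5.3}$$

Nečas' inequality [14] states that, for a cube $K$ and $b\in L^{p'}(K)$,
$$\|b-\operatorname{avg}_Kb\|_{L^{p'}(K)}\le C\sum_{i=1}^n\sup\Big\{\int_Kb\,\partial_i\varphi:\ \varphi\in C_c^\infty(K),\ \|\nabla\varphi\|_{L^p}\le1\Big\}.$$
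By scaling, $C$ does not depend on $K$. Now $\int a^\lambda\partial_i\varphi=\int(a^\lambda e_i-\eta^\lambda)\cdot\nabla\varphi$. Using (5.3) in each of the $n$ directions, we get
$$\lim_{r\to0}\limsup_\lambda\operatorname{avg}_{K_r}\big|a^\lambda-\operatorname{avg}_{K_r}a^\lambda\big|=0 .$$
Since $\operatorname{avg}_{K_r}a^\lambda\to\operatorname{avg}_{K_r}a$ and $x_0$ is a Lebesgue point of $a$, it follows that $\operatorname{avg}_{K_r}h\to0$.

Hence $h=0$ a.e., and $a^\lambda\to a$ in $L^1(U)$. Integrating in $t$ gives $Q^\lambda(\cdot,t)\to\beta t^p$ in $L^1(U)$ for every $t$.

### Step 3. Two small electrodes: the weight is unique

Let $\beta_1,\beta_2$ arise from two subsequences, and let $x\ne y$ be Lebesgue points of both. Choose a smooth domain $U'\Subset U$ containing $x$ and $y$. For small $r$, consider the experiment
$$D=U'\setminus\big(\overline{B_r(x)}\cup\overline{B_r(y)}\big),\qquad\Gamma_0=\partial B_r(x),\qquad\Gamma_1=\partial B_r(y).$$
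By (5.1), the same function $v$ minimises both weighted energies. Truncation gives $0\le v\le1$. Put $I_j=\int_D\beta_j|\nabla v|^p>0$. If $\varphi\in W^{1,p}(D)$ equals $0$ on $\Gamma_0$ and a constant $b$ on $\Gamma_1$, then testing with $\varphi-bv$ gives
$$\int_D\beta_j|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi=b\,I_j\qquad(j=1,2).\tag{5.4}$$

Nonnegative solutions of a $p$-Laplace equation whose weight lies between positive constants are continuous and satisfy the scale-invariant Harnack inequality [15]. Put
$$S=B_{2r}(x)\setminus\overline{B_r(x)},\qquad m=\max_{\partial B_{2r}(x)}v,\qquad E=\int_S|\nabla v|^p .$$
By the maximum principle, $v\le m$ in $S$. So (5.4) with $\varphi=\min(v,m)$ gives $E\le CmI_1$. By Harnack's inequality, $v\ge m/C$ on the connected sphere $\partial B_{2r}(x)$. Integrating along radii then gives $m^pr^{n-p}\le CE$. Combining the two estimates,
$$E^{1/p'}\le Cr^{1-n/p}I_1 .$$

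Put $\theta=\beta_2(x)/\beta_1(x)$, and use (5.4) with $\varphi(z)=\min(1,|z-x|/r-1)$. By Hölder's inequality,
$$|I_2-\theta I_1|\le r^{-1}E^{1/p'}\|\beta_2-\theta\beta_1\|_{L^p(S)}\le CI_1\big(\operatorname{avg}_{B_{2r}(x)}|\beta_2-\theta\beta_1|^p\big)^{1/p}.$$
So $I_2/I_1\to\beta_2(x)/\beta_1(x)$ as $r\to0$. The same argument, applied to $1-v$ near $y$, gives $I_2/I_1\to\beta_2(y)/\beta_1(y)$. Hence $\beta_2/\beta_1$ is constant a.e. Both weights have mean one, so they are equal. ∎

## 6. Examples

**Example 1: (A4) is not necessary.** Let $0<\varepsilon<\min(1,p-1)$, and put
$$b(s)=2+\varepsilon\sin\log\log(e+s),\qquad Q(t)=\int_0^ts^{p-1}b(s)\,ds .$$
Then $Q$ is $C^1$ and strictly convex. Since $b(\lambda s)/b(\lambda)\to1$ boundedly, (RV) holds with $\rho(\lambda)=\lambda^pb(\lambda)$ and $\beta=1/p$. So Theorem 1 applies, although $Q(t)/t^p$ has no limit.

**Example 2: a cross point changes the current–voltage law.** We use Zhikov's checkerboard [16]. On $(-1,1)^2$, let $Q=t^p$ in the first and third quadrants and $Q=t^q$ in the other two, with $q<p$. Take $f=0$ on $\{-1\}\times[-1,0]$ and $f=1$ on $\{1\}\times[0,1]$.

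An element of $X$ equal to $1$ on the first quadrant and $0$ on the third exists exactly when $\int_0^1s^{1-q}ds<\infty$. So $\kappa=2$ if $q<2$, and $\kappa=1$ if $q\ge2$. By Theorem 1(b), the total current is asymptotic to a positive multiple of $\lambda^{q-1}$ if $q<2$, and of $\lambda^{p-1}$ if $q\ge2$. In the second case the weaker phase cannot be replaced by an insulator, since that would disconnect the electrodes.

**Example 3: Lipschitz cells alone are not enough.** Let $\Omega=(-\frac12,\frac12)^2\times(-1,1)$ and $\phi=|x_2|+x_1^2$. Consider the four Lipschitz cells
$$T_\pm=\{\pm x_3>\phi\},\qquad S_\pm=\{|x_3|<\phi,\ \pm x_2>0\}.$$
Let $Q=t^p$ on $T_\pm$ and $Q=t^q$ on $S_\pm$, with $\frac52\le q<p<3$. Prescribe $f=\pm1$ on $\{x_3=\pm1\}$.

Cut off the function $\max(-1,\min(1,x_3/\phi))$ at scale $\delta$ near the origin. This gives a Lipschitz competitor whose $p$-energy on $T_\pm$ is $O(\delta^{3-p})$. Letting $\lambda\to\infty$ and then $\delta\to0$ shows that $u^\lambda/\lambda\to\pm1$ in $W^{1,p}(T_\pm)$.

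Integration along vertical lines shows that a function equal to $\pm1$ on $T_\pm$ has $q$-energy at least $2\iint\phi^{1-q}dx_1dx_2=\infty$. So $u^\lambda/\lambda$ has no weak limit point in $W^{1,q}(\Omega)$, and its norm there tends to infinity. Theorem 1 therefore needs a hypothesis on how the cells meet.
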